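# Locally elusive classical groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burness and Giudici classified the non-geometric primitive actions of finite classical groups in which every element of the socle of a given prime order $r$ has a fixed point. We give a much shorter proof. In a Sylow $r$-subgroup of the point stabiliser, the elements of smallest support generate an abelian subgroup that either has large rank or is strongly closed. This replaces the family-by-family analysis of the groups of Lie type by one degree estimate in cross characteristic and one root subgroup argument in defining characteristic. We also correct the statement for the fully deleted permutation module, where a condition was missing.

## 1. Introduction

A *derangement* in a nontrivial finite transitive group $G\le \mathrm{Sym}(\Omega)$ is an element with no fixed point. There is always one of prime power order [FKS], but there need not be one of prime order. For a prime $r$ dividing $|\Omega|$, Burness, Giudici and Wilson [BGW] call $G$ *$r$-elusive* if none of its elements of order $r$ is a derangement. They essentially reduced the study of primitive examples to almost simple groups of Lie type. Classical groups were then treated by Burness and Giudici [BG1, BG2], and exceptional groups with $r=2$ by Burness and Korhonen [BK]. Our purpose is to give a short proof of the main theorem of [BG2].

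Throughout, $G$ is a primitive almost simple classical group over $\mathbb F_q$, in characteristic $p$, with socle $T$ and natural module $V$ of dimension $n$. As usual, $n\ge7$ if $T$ is orthogonal. The point stabiliser $H$ lies in Aschbacher's collection $\mathcal S$ (see [KL, p. 3]). In particular, $H$ is almost simple, and a cover of its socle $S$ is absolutely irreducible on $V$. Put $H_0=H\cap T$.

Two subcollections need separate treatment.

- We write $H\in\mathcal A$ if $S=A_d$, $q=p$ and $V$ is the fully deleted permutation module. Here $n=d-2$ if $p$ divides $d$, and $n=d-1$ otherwise. The group $T$ is orthogonal, except that $T=\mathrm{Sp}_n(2)$ if $p=2$ and $d\equiv2\pmod 4$.
- The collection $\mathcal B$ is given by the first four columns of Table 1, with the labels of [BG2]. We read $\Omega_7(q)$ as $\mathrm{Sp}_6(q)$ for even $q$. Some existence conditions have been dropped, which can only enlarge $\mathcal B$.

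**Table 1.** The collection $\mathcal B$. In the tables, a modulus is shown in parentheses.

| Case | $T$ | $S$ | Conditions | Primes $r$ in Theorem 1(iii) |
|---|---|---|---|---|
| B1 | $\mathrm{PSp}_{10}(p)$ | $\mathrm{PSU}_5(2)$ | $p\ne2$ | $2$ if $p\equiv\pm1\ (8)$ |
| B2 | $\mathrm P\Omega_8^+(q)$ | $\Omega_7(q)$ | spin module | none |
| B3 | $\mathrm P\Omega_8^+(q)$ | ${}^3D_4(q_0)$ | $q=q_0^3$ | none |
| B4 | $\mathrm P\Omega_8^+(p)$ | $\Omega_8^+(2)$ | $p\ne2$ | $2$; $3$ if $p\ne3$; $5$ if $p^2\equiv-1\ (5)$ |
| B5 | $\mathrm{PSL}_7^\epsilon(p)$ | $\mathrm{PSU}_3(3)$ | $p\ge5$ | none |
| B6, B7 | $\Omega_7(q)$ | $G_2(q)$ | $q>2$ | none |
| B8 | $\Omega_7(p)$ | $\mathrm{Sp}_6(2)$ | $p\ne2$ | $2$; $3$ if $p\ne3$ |
| B9 | $\mathrm{PSL}_6^\epsilon(q)$ | $\mathrm{PSL}_3^\epsilon(q)$ | $p\ne2$, symmetric square | none |
| B10, B11 | $\mathrm{PSL}_6^\epsilon(q)$ | $A_7$, $A_6$ | $p\ge5$ | none |
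| B12 | $\mathrm{PSL}_6^\epsilon(p)$ | $\mathrm{PSL}_3(4)$ | $p\equiv\epsilon\ (6)$ | $2$ if $p\equiv-5\epsilon\ (24)$ |
| B13 | $\mathrm{PSL}_6^\epsilon(p)$ | $\mathrm{PSU}_4(3)$ | $p\equiv\epsilon\ (6)$ | $2$ if $p\equiv\epsilon\ (12)$ |
| B14 | $\mathrm{PSL}_6(3)$ | $\mathrm M_{12}$ | | $2$ |
| B15 | $\mathrm{PSU}_6(2)$ | $\mathrm{PSU}_4(3)$ | | $2$ |
| B16 | $\mathrm{PSU}_6(2)$ | $\mathrm M_{22}$ | | none |
| B17 | $\mathrm{PSp}_6(q)$ | $\mathrm J_2$ | $p\ne2$ | $2$ |
| B18 | $\mathrm{PSp}_6(p)$ | $\mathrm{PSU}_3(3)$ | $p\ne3$ | $2$ if $p\equiv\pm1\ (12)$ |

For an odd prime $r\ne p$, let $c$ be the order of the subgroup of $\mathbb F_r^\times$ generated by $q$ if $T$ is linear, by $-q$ if $T$ is unitary, and by $q$ and $-1$ otherwise. This is the integer $c$ of [BG2], and it divides $r-1$. For $c\ge2$, set

$$
m=\begin{cases} n/c-1&\text{if } T=\mathrm P\Omega_n^\epsilon(q),\ c\mid n \text{ and } q^{n/2}\not\equiv\epsilon \pmod r,\\ \lfloor n/c\rfloor&\text{otherwise.}\end{cases}
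$$

We will refer to the following condition:

$(\star)$ *$r\ne p$ is odd, $r$ divides $|H_0|$, and either $c>n/2$, or $c=n/2$ and $T=\mathrm P\Omega_n^-(q)$.*

**Theorem 1.** *Let $G$, $T$, $H$ and $S$ be as above, and let $r$ be a prime divisor of $|\Omega|$. Then $T$ is $r$-elusive if and only if one of the following holds.*

(i) *$n<6$ and $(T,S,r)$ appears in Table 2.*

(ii) *$n\ge6$, $H\in\mathcal A$, and one of the following holds:*

- (a) *$r=2$, $np$ is odd and $(n+1)/2$ is a square modulo $p$;*
- (b) *$r=2$, $T=\mathrm P\Omega_n^\epsilon(p)$, $n\equiv2\pmod4$ and $p\equiv5\epsilon\pmod8$;*
- (c) *$r\ne p$ is odd, $c=r-1$ and $\lfloor d/r\rfloor=m$.*

(iii) *$n\ge6$, $H\in\mathcal B$ and $r$ appears in the last column of Table 1.*

(iv) *$n\ge6$, $H\notin\mathcal A$ and $(\star)$ holds.*

Part (i) is the published result [BG1, Proposition 6.3.1]. We quote it, as [BG2] does, and **assume $n\ge6$ from Section 2 onwards**.

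**Table 2.** The cases with $n<6$.

| $T$ | $S$ | $r$ |
|---|---|---|
| $\mathrm{PSL}_5^\epsilon(q)$ | $\mathrm{PSU}_4(2)$ | $2$; $5$ if $q^2\equiv-1\ (25)$ |
| | $\mathrm{PSL}_2(11)$ | $5$ if $q^2\equiv-1\ (25)$; $11$ if $q\not\equiv\epsilon\ (11)$ and $q^5\equiv\epsilon\ (121)$ |
| | $\mathrm M_{11}$ | $11$ if $(\epsilon,q)=(+,3)$ |
| $\mathrm{PSL}_4^\epsilon(q)$ | $\mathrm{PSU}_4(2)$ | $2$ if $q\not\equiv\epsilon\ (8)$; $3$ if $q\equiv\epsilon\ (9)$; $5$ if $q^2\equiv-1\ (25)$ |
| | $A_7$ | $2$ if $q\equiv5\epsilon\ (8)$; $3$ if $q\equiv-\epsilon\ (9)$; $5$ if $q^2\equiv-1\ (25)$; $7$ if $q(q+\epsilon)\equiv-1\ (49)$ |
| | $\mathrm{PSL}_2(7)$ | $2$ if $q\equiv5\epsilon\ (8)$; $7$ if $q(q+\epsilon)\equiv-1\ (49)$ |
| | $\mathrm{PSL}_3(4)$ | $2$ if $(\epsilon,q)=(-,3)$ |
| $\mathrm{PSp}_4(q)'$ | $A_6$ | $2$ if $q\equiv\pm1\ (12)$; $3$ if $q^2\equiv1\ (9)$; $5$ if $q^2\equiv-1\ (25)$ |
| | $A_7$ | $5$ if $q=7$ |
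| $\mathrm{PSL}_3^\epsilon(q)$ | $\mathrm{PSL}_2(7)$ | $2$; $3$ if $q\equiv4\epsilon,7\epsilon,8\epsilon\ (9)$; $7$ if $q\equiv-\epsilon\ (49)$ or $q(q+\epsilon)\equiv-1\ (49)$ |
| | $A_6$ | $2$ if $(\epsilon,q)\ne(-,5)$; $5$ if $q\equiv-\epsilon\ (25)$ |
| | $A_7$ | $2$ if $(\epsilon,q)=(-,5)$ |
| $\mathrm{PSL}_2(q)$ | $A_5$ | $2$ if $q\equiv\pm1\ (8)$; $3$ or $5$ if $q\equiv\pm1\ (r^2)$ |

**Remark 1 (a correction).** In the arXiv version of [BG2], part (ii)(c) requires only that $r$ divides $|H_0|$, in place of $\lfloor d/r\rfloor=m$. That statement is false. Take $G=T=\mathrm{Sp}_8(2)$, $H=S_{10}$ and $r=3$, so that $|\Omega|=2^8\cdot3\cdot17$ and $c=2$. Some element $x\in T$ of order $3$ has $[V,x]=V$. Every element of order $3$ in $S_{10}$ has $\dim[V,x]\le6$, so $x$ is a derangement. In general, the corrected condition forces $d\le r(r+1)$.

**Remark 2.** Otherwise Theorem 1 is equivalent to the original statement. The table in [BG2] for $\mathcal B$ also lists the instances of $(\star)$, and it includes conditions coming from the hypothesis that $r$ divides $|\Omega|$. To recover it, compare the $r$-parts of $|T|$ and $|H_0|$. For $H\in\mathcal B$, condition $(\star)$ holds with $r$ dividing $|\Omega|$ exactly when:

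- $r=5$, in B8 and B10–B13 with $q^2\equiv-1\pmod{25}$, or in B17 with $q^2\equiv-1\pmod{125}$;
- $r=7$, $c=6$ and $q^6\equiv1\pmod{49}$, in B4, B5, B8, B10, B12, B13, B17 or B18;
- $r=11$, in B14, or in B1 with $c=10$ and $p^{10}\equiv1\pmod{121}$.

For the entries of Table 1 in B4 and B8, the hypothesis forces $p\ge7$ if $r=2$. It amounts to $p^2\equiv1\pmod9$ if $r=3$, and to $p^2\equiv-1\pmod{25}$ if $r=5$.

We now outline the proof. As in [BG2], we deal with $\mathcal A$ and $\mathcal B$ directly (Sections 3 and 4), and then apply a theorem of Guralnick and Saxl to reduce to $c\ge3$. The main task is to show that $m=1$. For groups $S$ of Lie type this occupies eighteen lemmas in [BG2]. These estimate class numbers family by family, using the structure of maximal tori and Lübeck's tables of representations.

Instead, we look at the elements $x$ with $\dim[V,x]=c$ in a Sylow $r$-subgroup of $H_0$. If $T$ is $r$-elusive and $m\ge2$, they generate an elementary abelian group of rank at least $\min\{m,r\}$ (Proposition 5.1). Outside the defining characteristic, this rank is too large for a representation of degree $n$. In the defining characteristic, two such elements already force a root element to act with an eigenspace of codimension at most $2$.

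The new external inputs are two general theorems on Sylow subgroups of simple groups, due to Gross and to Flores and Foote. Both depend on the classification of finite simple groups, and neither concerns representations. No lemma proved in [BG2] is used, but the class counting in Section 4, the treatment of involutions in Section 3 and the argument excluding field automorphisms follow ideas from that paper.

The elements $x$ above are *almost cyclic*. Representations containing such elements are studied in [DPZ, GNPZ, TZ]. The closest to Section 5.4 is the work of Testerman and Zalesski [TZ] on a single non-regular semisimple element. We do not use these results. Having two commuting elements is what makes a direct argument possible here.

**Notation.** Let $K$ be the algebraic closure of $\mathbb F_p$ and put $\bar V=V\otimes K$. We write $\nu(x)$ for the codimension of the largest eigenspace on $\bar V$ of a matrix representing $x$. The number of classes of subgroups of order $r$ in a group $X$ is $\kappa(X,r)$. Square brackets denote block-diagonal matrices, and $J_a$ is a unipotent Jordan block of size $a$.

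## 2. Preliminaries

### 2.1. Derangements

The group $T$ is transitive with point stabiliser $H_0$. So it is $r$-elusive if and only if $H_0$ meets every $T$-class of elements of order $r$. In that case $r$ divides $|H_0|$ and $\kappa(H_0,r)\ge\kappa(T,r)$.

### 2.2. Conjugacy classes

Let $r\ne p$ be an odd prime divisor of $|T|$ with $c\ge2$. The $r$-subgroups of $T$ lift uniquely to $r$-groups of isometries of $V$, and we identify them with their lifts. We recall the standard description of a Sylow $r$-subgroup $P$ of $T$ ([GLS, Theorems 4.10.2 and 4.10.3], [BG1, Chapter 3]).

There is a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$, with $\dim V_j=c$ for $j\ge1$, such that

$$P=(Z_1\times\dots\times Z_m){:}P_m\cong Z_1\wr P_m .$$

Here $Z_j$ is cyclic and acts trivially on the summands other than $V_j$, while $P_m$ is a Sylow $r$-subgroup of $S_m$ permuting $V_1,\dots,V_m$. Let $X_j$ be the subgroup of order $r$ in $Z_j$. A generator of $X_j$ has $c$ distinct eigenvalues on $V_j$, none equal to $1$. Every element of order $r$ in $T$ is conjugate into $X_1\times\dots\times X_m$.

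Define the *length* of an element $x$ of order $r$ to be $\dim[V,x]/c$. Call $x$ and $\langle x\rangle$ *basic* if the length is $1$. All the lengths $1,\dots,m$ occur in $T$. By the definition of $m$,

$$n\le(m+1)c,\quad\text{with equality only if $T$ is orthogonal.}\tag{1}$$

If $r$ divides $|H_0|$, then $(\star)$ says exactly that $m=1$.

**Lemma 2.1.** *The basic subgroups of $P$ are $X_1,\dots,X_m$. If some $r$-subgroup of $H_0$ contains $m$ basic subgroups, then $T$ is $r$-elusive. In particular, $(\star)$ implies that $T$ is $r$-elusive.*

*Proof.* An element of $P$ that moves some $V_j$ has $\dim[V,x]\ge(r-1)c>c$. This gives the first claim. Under the second hypothesis, Sylow's theorem shows that $H_0$ contains a conjugate of $X_1\times\dots\times X_m$. ∎

**Lemma 2.2.** *Suppose that $r=2$, or $r=p$, or $c\le2$. Then $T$ has an element of order $r$ with $\nu\le2$. If $r$ is odd, then $T$ has three subgroups of order $r$, no two of which are conjugate in $\mathrm{PGL}(\bar V)$.*

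*Proof.* For the first claim, take a long root element if $r=p$, and a suitable $[-I_2,I_{n-2}]$ if $r=2\ne p$. If $r=p$ is odd, then $T$ contains elements with Jordan forms $[J_2^2,J_1^{n-4}]$ and $[J_3^2,J_1^{n-6}]$, and one of $[J_2,J_1^{n-2}]$ and $[J_3,J_1^{n-3}]$. If $c\le2$, take elements with eigenvalues $[\omega I_a,\omega^{-1}I_a,I_{n-2a}]$ for $a=1,2,3$, where $\omega$ has order $r$. ∎

We also need the classes of involutions in a few groups. For odd $q$, each group below has exactly one class for each listed value of $\nu$, and no others [GLS, Table 4.5.1].

| $T$ | Values of $\nu$ |
|---|---|
| $\mathrm{PSp}_6(q)$, and $\mathrm{PSL}_6^\epsilon(q)$ with $q\equiv-\epsilon\pmod4$ | $2,3$ |
| $\Omega_7(q)$, $\mathrm{PSL}_7^\epsilon(q)$, and $\mathrm{PSL}_6^\epsilon(q)$ with $q\equiv\epsilon\pmod4$ | $1,2,3$ |
| $\mathrm{PSp}_{10}(q)$ | $2,4,5$ |

For odd $q$, the group $\mathrm P\Omega_8^+(q)$ has four classes. Two are represented by $[-I_2,I_6]$ and $[-I_4,I_4]$. The other two come from matrices with square $-1$, and a reflection interchanges them. Finally, $\mathrm{PSU}_6(2)$ has three classes, with $\nu=1,2,3$, and $\mathrm{Sp}_6(2)$ has four.

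### 2.3. Subgroup structure

**Theorem 2.3** (Guralnick–Saxl [GS, Theorem 7.1]). *If $H\notin\mathcal A\cup\mathcal B$, then $\nu(x)>\max\{2,\sqrt n/2\}$ for all $1\ne x\in H_0$.*

In the next two theorems, $S$ is any nonabelian simple group, $r\ge5$ is a prime dividing $|S|$, and $Q_0$ is a Sylow $r$-subgroup of $S$. A subgroup $A\le Q_0$ is *strongly closed* if $a^S\cap Q_0\subseteq A$ for all $a\in A$.

**Theorem 2.4** (Gross [Gr]; see also [GGLN, Theorem 4.1]). *An automorphism of $S$ of $r$-power order that centralises $Q_0$ is inner.*

**Theorem 2.5** (Flores–Foote [FF, Theorem 1.2 and Proposition 2.7]). *Let $1\ne A\le Q_0$ be elementary abelian and strongly closed. Then either $Q_0$ is abelian and $A=\Omega_1(Q_0)$, or $A=Q_0'$.*

The second alternative covers $\mathrm{PSU}_3(r^a)$ and five sporadic groups.

Recall also that a prime $r\ge5$ divides $|\mathrm{Out}(S)|$ only if $S$ is of Lie type. A Sylow $r$-subgroup of $\mathrm{Out}(S)$ is cyclic, and induced by field automorphisms, unless

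$$S=\mathrm{PSL}_d^\pm(t)\quad\text{and}\quad r\mid(d,t\mp1)\tag{2}$$

(see [GLS, Theorem 2.5.12]).

## 3. The collection $\mathcal A$

Here $V$ consists of the vectors of $\mathbb F_p^d$ with coordinate sum zero, taken modulo the constant vectors among them. Let $v_1,\dots,v_d$ be the standard basis of $\mathbb F_p^d$, and let $B$ be the form on $V$ induced by the dot product. We have $A_d\le H_0\le S_d$ and $d\ge8$, with $d\ge9$ if $p=2$.

If $r\ne p$, a product of $h$ disjoint $r$-cycles has every nontrivial $r$-th root of unity as an eigenvalue on $\bar V$ with multiplicity $h$. This is because $V$ and $\mathbb F_p^d$ differ only in trivial composition factors.

**Proposition 3.1.** *Theorem 1 holds for $H\in\mathcal A$.*

*Proof.* **The case $r=p$.** Let $\langle e,f\rangle$ be a totally singular $2$-space. The map

$$u:v\mapsto v+B(v,e)f-B(v,f)e$$

is an element of $T$ of order $p$, and $B(v,vu)=B(v,v)$ for all $v$. Suppose that $u$ is conjugate to $g\in S_d$. Choose a point $a$ moved by $g$ and a point $b\notin\{a,a^g,a^{g^{-1}}\}$, and put $v=v_a-v_b$. Then $B(v,v)=2$, whereas $B(v,vg)$ is $1$ if $g$ fixes $b$ and $0$ otherwise. Hence $p=2$ and $g$ has no fixed point. But then $d\ge10$ and $\dim[V,g]\ge d/2-2>2$, a contradiction. So $u$ is a derangement.

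**The case $r\ne p$, $r$ odd.** If $T$ is $r$-elusive, then $H_0$ contains a basic element. This must be an $r$-cycle, and $c=r-1$. The lengths occurring in $H_0$ are then $1,\dots,\lfloor d/r\rfloor$, so $\lfloor d/r\rfloor=m$. Conversely, under these conditions $m$ disjoint $r$-cycles generate $m$ commuting basic subgroups, and Lemma 2.1 applies.

**The case $r=2\ne p$.** The basis $v_j-v_{j+1}$ ($1\le j\le n$) shows that $V$ has discriminant $n+1$. An isometry $[-I_a,I_{n-a}]$ lies in $\Omega(V)$ if and only if $a$ is even and its $(-1)$-eigenspace has square discriminant. For each even $a$ with $0<a<n$, these isometries form one $\Omega(V)$-class. Involutions in $S_d$ have $a\le d/2$.

Suppose that $n$ is odd. The negative of a transposition has a $(-1)$-eigenspace of discriminant $(n+1)/2$. If this is a nonsquare, then $H_0=A_d$, and the class with $a=n-1>d/2$ consists of derangements. If it is a square, then $H_0$ contains the negatives of all odd permutations. For each even $a$, either $a\le d/2$ or $n-a\le d/2$, so $H_0$ meets every class.

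Suppose that $n$ is even, so that $H_0=A_d$. If $V$ has nonsquare discriminant, then $-1\notin\Omega(V)$, and the class with $a=n-2>d/2$ consists of derangements.

Assume therefore that the discriminant is a square, which means that $p^{n/2}\equiv\epsilon\pmod4$. Now $-1\in\Omega(V)$, so we may take $a\le n/2$, and all these classes meet $A_d$. The remaining involutions of $T$ come from elements $y\in\Omega(V)$ with $y^2=-1$, and they are derangements. Isometries with $y^2=-1$ exist, since $V$ has an orthonormal basis. For any such $y$, the space $V$ is an orthogonal sum of planes $\langle v,vy\rangle$, on each of which $y$ has spinor norm $2$. So $T$ is $2$-elusive exactly when $2^{n/2}$ is a nonsquare modulo $p$. Together with $p^{n/2}\equiv\epsilon\pmod4$, this says that $n\equiv2\pmod4$ and $p\equiv5\epsilon\pmod8$. ∎

## 4. The collection $\mathcal B$

We take the structure of $H_0$ from [BHR, Section 8.2], and class numbers and character values from the Atlases [At, MA].

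**Lemma 4.1.** *In cases B2, B3, B6, B7 and B9, the group $T$ is not $r$-elusive.*

*Proof.* In the first four cases $H_0=S$, and one element serves for all of them. We may assume that $r$ divides $q(q^4-1)$. Indeed, every prime divisor of $|\Omega|$ does so in B2, B6 and B7, and every prime divisor of $|H_0|$ does so in B3.

Let $W_1,W_2,W_3$ be the three $8$-dimensional modules for $\mathrm{Spin}_8(K)$. Regard $\Omega_7(q)$ as the stabiliser in $\mathrm P\Omega_8^+(q)$ of a nonsingular $1$-space of $W_1$. Choose $z\in\Omega_7(q)$ of order $r$ as follows:

- a short root element of $B_3$, if $r=p$;
- $[-I_2,I_5]$, if $r=2\ne p$;
- a basic element otherwise, in which case $c\in\{2,4\}$.

The weights of $B_3$ on $W_2$ and $W_3$ are $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)$. So on these modules a lift of $z$ has, respectively, Jordan form $[J_2^4]$ with totally singular fixed space, or square $-1$, or odd order and no eigenvalue $1$. Thus $z$ fixes a nonsingular $1$-space in $W_1$, but none in $W_2$ or $W_3$.

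In B2, B6 and B7, the group $H_0$ fixes a nonsingular $1$-space in $W_2$ or $W_3$. In B3, the three modules are Galois twists of one another on restriction to $H_0$. In each case no conjugate of $z$ lies in $H_0$.

In B9 we have $H_0\le\mathrm{PGL}_3^\epsilon(q)$. The group $\mathrm{PGL}_3(K)$ has one class of involutions and two classes of nontrivial unipotent elements. By Section 2.2, this excludes $r=2$ and $r=p$. A nonscalar matrix $\mathrm{diag}(\alpha,\beta,\gamma)$ of odd order has eigenvalues $\alpha^2,\beta^2,\gamma^2,\alpha\beta,\alpha\gamma,\beta\gamma$ on $\bar V$, so it has $\nu\ge3$. This excludes $c\le2$. Finally, if $c\ge3$ and $r$ divides $|H_0|$, then $c=3$ and $m=2$, whereas $H_0$ has cyclic Sylow $r$-subgroups. ∎

In the remaining cases $|H_0:S|\le2$. In B4 and B8, the group $H_0$ is the image of the rotation subgroup of the Weyl group $W(E_8)$ or $W(E_7)$, respectively.

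**Lemma 4.2.** *Theorem 1 holds in the remaining cases of Table 1 when $r$ is odd.*

*Proof.* By Lemma 2.1, we may assume that $r$ divides $|S|$ and that $(\star)$ fails.

The entries in Table 1 are elusive. Indeed, consider the subsystems $4A_2$ and $2A_4$ of $E_8$, and $3A_2$ of $E_7$. In each case the Coxeter elements of the factors generate $m$ commuting basic subgroups, so Lemma 2.1 applies.

Conversely, suppose first that $c\ge3$, so that $r\ge5$ and $m\ge2$. A Sylow $r$-subgroup of $S$ is cyclic unless $r=5$ and we are in B4 or B17. In B17, $c=4$ would give $m=1$. So only the listed entry for B4 can be elusive.

Now suppose that $r=p$ or $c\le2$. Then $\kappa(T,r)\ge3$ by Lemma 2.2. We have $\kappa(S,r)\le2$, except in the following cases.

- **B1, with $\kappa(S,3)=4$.** There are five lengths in $T$ if $p\ne3$, and five Jordan forms $[J_2^a,J_1^{10-2a}]$ if $p=3$.
- **B4, with $\kappa(S,3)=5$ and $\kappa(S,5)=3$.** If $r=5$ and $c=2$, there are four lengths. If $r=p$, the Jordan forms $[J_2^2,J_1^4]$, $[J_3,J_1^5]$, $[J_3,J_2^2,J_1]$, $[J_3^2,J_1^2]$ and $[J_2^4]$ give at least six classes. The last form gives one for each family of maximal totally singular subspaces.
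- **B8, with $\kappa(S,3)=3$.** If $p=3$, there are four Jordan forms: $[J_2^2,J_1^3]$, $[J_3,J_1^4]$, $[J_3,J_2^2]$ and $[J_3^2,J_1]$.
- **B13 and B15, with $\kappa(S,3)=4$.** Here $3$ divides $|\Omega|$ only if $p\equiv\epsilon\pmod9$. Then every diagonal matrix of order $3$ has its image in $T$. These matrices give six patterns of eigenvalue multiplicities, one for each partition of $6$ into two or three parts.

So $\kappa(T,r)>\kappa(H_0,r)$ in every case not listed in Table 1. ∎

**Lemma 4.3.** *Theorem 1 holds in the remaining cases of Table 1 when $r=2$.*

*Proof.* We use the classes listed in Section 2.2. We have $H_0=S$ in B10 and B16, and $H_0=A_6$ or $\mathrm M_{10}$ in B11. In B15, $H_0=S.2_2$. In the following cases, $H_0>S$ holds exactly under the stated condition:

| Case | $H_0$ | Condition |
|---|---|---|
| B1 | $S.2$ | $p\equiv\pm1\pmod8$ |
| B12 | $S.2_1$ | $p\equiv\epsilon$ or $-5\epsilon\pmod{24}$ |
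| B13 | $S.2_2$ | $p\equiv\epsilon\pmod{12}$ |
| B18 | $S.2$ | $p=2$ or $p\equiv\pm1\pmod{12}$ |

Whenever Table 1 does not list $r=2$, the group $H_0$ has fewer classes of involutions than $T$. It has only one in B10, B11 and B16, and also in B12, B13 and B18 when $H_0=S$. It has at most two, against at least three in $T$, in the other cases. These are B5, B1 with $H_0=S$, B12 with $p\equiv\epsilon\pmod{24}$, and B18 with $p=2$.

Now take an entry with $r=2$.

- In B1, the character values on involutions of $H_0$ are $-6$, $2$ and $0$, giving $\nu=2,4,5$.
- In B12, B14, B17 and B18, the group $T$ has two classes. The character values on lifts of involutions of $H_0$ have absolute values $2$ and $0$, giving $\nu=2,3$.
- In B13 and B15, $H_0$ is the image of Mitchell's reflection group $G_{34}$. This can be written over $\mathbb Z[\frac13,e^{2\pi i/3}]$ so as to contain the permutation matrices [LT]. Products of one, two and three disjoint transpositions give $\nu=1,2,3$.
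- In B8, products of one, two and three commuting reflections in $W(E_7)$, taken up to sign, give $\nu=1,2,3$.
- In B4, the subgroup $W(D_8)\le W(E_8)$ contains $[-I_2,I_6]$, $[-I_4,I_4]$ and a rotation with square $-1$. Moreover, $H_0$ is normalised by a reflection.

In each case $H_0$ meets every class. ∎

## 5. The proof of Theorem 1

By Lemma 2.1 and Sections 3 and 4, it remains to prove that $(\star)$ holds whenever $H\notin\mathcal A\cup\mathcal B$ and $T$ is $r$-elusive. Suppose that this is false.

By Lemma 2.2 and Theorem 2.3, the prime $r\ne p$ is odd and $c\ge3$. In particular $r\ge5$. Since $(\star)$ fails, $m\ge2$. The group $H_0$ contains a basic element, so Theorem 2.3 also gives

$$n<4c^2\le4(r-1)^2.\tag{3}$$

We derive a contradiction for each type of simple group $S$, counting the Tits group as sporadic.

### 5.1. Sylow subgroups

Let $Q$ be a Sylow $r$-subgroup of $H_0$. After conjugating, we may assume that $Q\le P$. By Lemma 2.1, we may number the $X_j$ so that the basic subgroups of $Q$ are $X_1,\dots,X_k$, where $k\ge1$. Put $A=X_1\times\dots\times X_k$.

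**Proposition 5.1.** *One of the following holds:*

(a) *$k\ge r$;*

(b) *$k=m$, and $Q$ is an abelian subgroup of $S$ of rank $m$.*

*In either case $k\ge2$, and $S$ has non-cyclic Sylow $r$-subgroups.*

*Proof.* Suppose that $k<r$. The $r$-group $Q$ permutes $X_1,\dots,X_k$, so it normalises each of them. It therefore acts on $V_j$ as a subgroup of the cyclic group $Z_j$, for each $j\le k$. As $A$ is faithful on $V_1\oplus\dots\oplus V_k$, we obtain

$$A\le Z(Q)\qquad\text{and}\qquad A\cap Q'=1.\tag{4}$$

Next we apply Burnside's fusion argument. Suppose that $a\in A$, $g\in H_0$ and $a^g\in Q$. Both $A$ and $A^g$ centralise $a^g$. So there is $h\in C_{H_0}(a^g)$ such that $\langle A,A^{gh}\rangle$ is an $r$-group. An $r$-subgroup of $H_0$ has at most $k$ basic subgroups, whence $A^{gh}=A$. Thus $a^g=a^{gh}\in A$.

Since $H_0$ has elements of lengths $1$ and $2$, the group $Q$ is not cyclic. If $r$ did not divide $|S|$, then (2) would fail and $Q$ would embed in a cyclic subgroup of $\mathrm{Out}(S)$. Hence $Q_0=Q\cap S$ is nontrivial, and Theorem 2.4 gives $C_Q(Q_0)\le Q_0$. So $A$ is a strongly closed subgroup of $Q_0$.

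By (4) and Theorem 2.5, $Q_0$ is abelian and $A=\Omega_1(Q_0)$. Now $[Q,Q_0]$ is a subgroup of $Q_0$ that meets $\Omega_1(Q_0)$ trivially, again by (4). It is therefore trivial, and so $Q\le C_Q(Q_0)=Q_0$.

Thus every element of order $r$ in $Q$ lies in $A$. One of them has length $m$, so $k=m$ and (b) holds.

For the last assertion in case (a), note that either (2) holds or $A\cap S$ has rank at least $r-1$. ∎

In case (b), inequality (1) gives

$$n\le(m+1)(r-1).\tag{5}$$

The next lemma disposes of the small cases that will survive our estimates.

**Lemma 5.2.** *Suppose that (b) holds and that $S$ is not of Lie type in characteristic $p$. Then we cannot have both $m=2$ and $r\le7$.*

*Proof.* Otherwise $r^2$ divides $|S|$ and $2c\le n\le3c\le18$. The Tits group has no nontrivial representation of degree below $26$. For the other groups we use Hiss and Malle's list of low-dimensional representations [HM].

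If $49$ divides $|S|$ and $n\le18$, the only entries are fully deleted permutation modules. These are excluded, since $H\notin\mathcal A$.

If $r=5$, then $c=4$, $p\ne5$ and $8\le n\le12$. The entries with $25$ dividing $|S|$ are:

- fully deleted permutation modules;
- $S=\Omega_8^+(2)$ with $n=8$, which is case B4;
- $S=\mathrm{PSL}_2(25)$, $\mathrm{PSU}_3(4)$, $\mathrm{PSp}_4(5)$, $G_2(4)$ or $\mathrm{Suz}$, with $n=12$.

None of the last five groups has an orthogonal representation of this degree, whereas $n=3c$ forces $T$ to be orthogonal by (1). ∎

### 5.2. Sporadic and alternating groups

**Lemma 5.3.** *The group $S$ is neither sporadic nor alternating.*

*Proof.* In both cases $Q\le S$. A sporadic group has $r$-rank at most $4$ [GLS, Table 5.6.1], so (b) holds. Its non-cyclic abelian Sylow subgroups for $r\ge5$ have order $5^2$ or $7^2$, apart from $11^2$ in the Monster [At]. These are excluded by Lemma 5.2 and (5).

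Let $S=A_d$, so that $d\ge kr$. For $d\ge15$, every nontrivial irreducible projective representation of $A_d$, other than the fully deleted permutation module, has degree at least $d(d-5)/4$. This follows from [Ja, Theorem 7] for linear representations, and from [KT] for spin representations.

In case (a) we have $d\ge r^2\ge25$, so $n\ge5d>4r^2$, contrary to (3). In case (b), (5) gives $n<3d/2$, so $d\le14$. Then $m=2$ and $r\le7$, contrary to Lemma 5.2. ∎

### 5.3. Groups of Lie type: cross characteristic

**Lemma 5.4.** *The group $S$ is not of Lie type in characteristic $\ell\ne p$.*

*Proof.* Suppose that $S$ is defined over $\mathbb F_t$, and let $\rho$ be the rank of the ambient algebraic group. The Landazuri–Seitz bounds ([LS], [KL, Table 5.3.A]) imply that

$$t^\rho\le2n+1.\tag{6}$$

The groups for which those bounds do not give (6) are $\mathrm{PSL}_2(9)$, $\mathrm{PSL}_3(4)$, $\mathrm{PSU}_4(3)$ and the Suzuki groups. All have cyclic Sylow $r$-subgroups, so they do not arise.

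**The case $r\ne\ell$.** Let $e$ be the order of $t$ modulo $r$, and put $h=t^{\varphi(e)}$. Then $r$ divides the cyclotomic value $\Phi_e(t)$, which is at most $2h$ [TV]. So $r\le2h-1$. Also $h\ge4$, since otherwise $r\le t+1\le4$. The $r$-rank $k_0$ of $S$ is at most the multiplicity of $\Phi_e$ in the order polynomial [GLS, Theorem 4.10.3]. Hence $k_0\varphi(e)\le\rho$, that is, $h^{k_0}\le t^\rho$.

In case (a), either $k_0\ge r-1$, or (2) holds, in which case $\rho\ge r-1$ and $t\ge4$. Either way, (3) and (6) give

$$4^{r-1}\le t^\rho<8(r-1)^2,$$

which is false for $r\ge5$.

In case (b), (5) and (6) give

$$h^m-1\le2n\le2(m+1)(r-1)\le4(m+1)(h-1).$$

As $h\ge4$, this forces $m=2$ and $h\le11$. So either $\varphi(e)=1$ and $r\le7$, or $\varphi(e)=2$, $t\le3$ and $r\in\{5,7,13\}$. If $r=13$, then $h=9$ and the display gives $80\le72$. Thus $r\le7$, contrary to Lemma 5.2.

**The case $r=\ell$.** In case (b), $Q$ is abelian, so $S=\mathrm{PSL}_2(r^m)$. Now $r^m-1\le2(m+1)(r-1)$ forces $m=2$ and $r=5$, contrary to Lemma 5.2.

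In case (a) we have $t^\rho<8(r-1)^2$, so $t^\rho\le r^2$ or $t^\rho=5^3$. In particular $A\le S$, and $r^5$ divides $|S|$. Hence $S=G_2(r)$, or $t=r=5$ and $\rho=3$. The Landazuri–Seitz bounds for $G_2(r)$, $\mathrm{PSL}_4(5)$, $\mathrm{PSU}_4(5)$ and $\Omega_7(5)$ are $r(r^2-1)$, $124$, $104$ and $600$. Each contradicts (3).

This leaves $S=\mathrm{PSp}_6(5)$, with $c=4$. Let $U$ be a Sylow $5$-subgroup of $\mathrm{PSL}_2(125)\le S$. Its subgroups of order $5$ are conjugate in $S$. Since $c=r-1$, the eigenvalues of an element of order $5$ depend only on its length. So the Brauer character of $V$ is constant on $U\setminus\{1\}$, and all $124$ nontrivial characters of $U$ occur in $\bar V$. This again contradicts (3). ∎

### 5.4. Groups of Lie type: defining characteristic

Let $x_1$ and $x_2$ generate $X_1$ and $X_2$. Each has $c$ nontrivial eigenvalues, all simple, and

$$\bar V=[\bar V,x_1]\oplus[\bar V,x_2]\oplus C_{\bar V}(\langle x_1,x_2\rangle),$$

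where $x_1$ is trivial on the second summand and $x_2$ on the first.

**Lemma 5.5.** *The group $S$ is not of Lie type in characteristic $p$.*

*Proof.* Suppose that it is. Since its Sylow $r$-subgroups are non-cyclic, $S$ is not $\mathrm{Sp}_4(2)'$, $G_2(2)'$, or of type ${}^2B_2$ or ${}^2G_2$. By Steinberg's theorems [KL, Section 5.4], $\bar V$ is an irreducible rational module for the ambient simply connected simple algebraic group $\bar S$.

**Step 1.** *Some maximal torus $D$ of $\bar S$ contains elements $s_1,s_2$ acting as scalar multiples of $x_1,x_2$.*

Suppose that $x_j$ does not induce an inner-diagonal automorphism of $S$. Then it is conjugate, under an inner-diagonal automorphism, to a field automorphism $\phi$ of order $r$ [GLS, Proposition 4.9.1]. By Steinberg's tensor product theorem,

$$\bar V\cong M\otimes M^\phi\otimes\dots\otimes M^{\phi^{r-1}}$$

for some module $M$. By Schur's lemma, $x_j$ is conjugate to a scalar multiple of the cyclic shift of the factors. The shift has at least $(2^r-2)/r>1$ regular orbits on a basis, so it has no simple eigenvalue. This is a contradiction.

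Hence $x_j$ is a scalar multiple of the action of a non-central semisimple element $s_j\in\bar S$. Both $s_j^r$ and $\zeta=[s_1,s_2]$ are central, and $\zeta^r=1$.

If $\zeta\ne1$, then $\bar S=\mathrm{SL}_d(K)$, because $r\ge5$. The eigenvalues of $s_1$ and of $s_1s_2$ on $K^d$ are then invariant under multiplication by $\zeta$. Both elements have scalar $r$-th power, so their images in $\mathrm{PGL}_d(K)$ are conjugate. Thus $\nu(x_1)=\nu(x_1x_2)$. This is impossible, since the eigenspaces of $x_1x_2$ have dimension at most $\max\{n-2c,2\}<n-c$.

So $s_1$ and $s_2$ commute. Centralisers of semisimple elements in $\bar S$ are connected [MT, Theorem 14.16], so $s_1$ and $s_2$ lie in a common maximal torus.

**Step 2.** *There is a root $\alpha$ with $\alpha(s_1)\ne1\ne\alpha(s_2)$, and it may be chosen long if $\bar S=G_2$.*

Take a shortest path in the Dynkin diagram from a simple root nontrivial on $s_1$ to one nontrivial on $s_2$. The sum of the simple roots on this path is a suitable $\alpha$. For $G_2$, do the same in the $A_2$ subsystem of long roots. These span a sublattice of index $3\ne r$, so they are not all trivial on $s_j$.

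In particular, $\langle\beta,\alpha^\vee\rangle\le2$ for every root $\beta$.

**Step 3.** *Every element $u$ of the root subgroup $U_\alpha$ has $\dim[\bar V,u]\le2$.*

Choose $b$ with $0<b<r$ and $\alpha(s_1s_2^b)=1$. Then $y=x_1x_2^b$ commutes with $D$ and with $L=\langle U_\alpha,U_{-\alpha}\rangle$. The element $x_1$ is trivial on $C_{\bar V}(y)$, and hence so is $L=[L,s_1]$. Every other eigenspace of $y$ has dimension at most $2$.

Let $W$ be an eigenspace of $y$ on which $L$ is nontrivial. Then $W$ is the sum of a line in $[\bar V,x_1]$ and a line in $[\bar V,x_2]$. Its weights are $\mu$ and $\mu-a_W\alpha$, where $a_W=\langle\mu,\alpha^\vee\rangle>0$. So the eigenvalues of $x_1$ on $W$ are $1$ and one of $\alpha(s_1)^{\pm a_W}$, the latter being nontrivial. As the nontrivial eigenvalues of $x_1$ are simple, each value of $a_W$ occurs for at most two spaces $W$.

Let $a$ be the largest of the $a_W$. Let $\bar V^+$ and $\bar V^-$ be the sums of the weight spaces with $\langle\mu,\alpha^\vee\rangle=a$ and $-a$, respectively. We have shown that

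$$\dim\bar V^+\le2\qquad\text{and}\qquad[\bar V^-,u]\le\bar V^+.$$

Put $R=\langle U_\beta:\langle\beta,\alpha^\vee\rangle>0\rangle$, the unipotent radical of the parabolic subgroup defined by $\alpha^\vee$. It has three properties.

- It acts trivially on $\bar V^+$, by the maximality of $a$.
- It centralises $U_\alpha$, because no root $\gamma$ has $\langle\gamma,\alpha^\vee\rangle\ge3$.
- Its translates of $\bar V^-$ span $\bar V$. Indeed, the opposite parabolic subgroup stabilises $\bar V^-$, its product with $R$ is dense in $\bar S$, and $\bar V$ is irreducible.

Hence $[\bar V,u]$ is spanned by the $R$-translates of $[\bar V^-,u]$. So $[\bar V,u]\le\bar V^+$, as required.

**Step 4.** *The contradiction.*

Unless $S$ is of type ${}^2F_4$, it contains root elements of $\bar S$ of each root length. Root elements of a given length are conjugate in $\bar S$. So $S$ contains a nontrivial element with $\nu\le2$, contrary to Theorem 2.3.

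Finally, suppose that $\bar S=F_4$. The inclusion $[\bar V,u]\le\bar V^+$ forces $a_W=a$ for all $W$. So at most four weights of $\bar V$ are not orthogonal to $\alpha$. Some four Weyl conjugates of $\alpha$ are linearly independent, so $\bar V$ has at most $16$ nonzero weights. But every nonzero orbit of the Weyl group of $F_4$ has at least $24$ elements. ∎

Lemmas 5.3–5.5 exclude every nonabelian simple group $S$. Hence $(\star)$ holds, and Theorem 1 is proved. ∎
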